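\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\pb}{\bar\psi}
\newcommand{\es}{\slashed e}
\newcommand{\hs}{\slashed h}
\newcommand{\Ks}{\slashed K}
\newcommand{\Bs}{\slashed B}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}

\begin{document}

\begin{titlepage}
\vspace*{60pt}
\centerline{\Large\bf The Fivebrane Six-Form Without Five-Form Charges}
\vspace{25pt}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{50pt}
\centerline{ABSTRACT}
\vspace{15pt}

The M-algebra admits a manifestly supersymmetric six-form potential for the
superfivebrane. It has 1,381,235 generators, nearly all of them components of a
super five-form charge. We show that none of these components is needed: we
construct an explicit six-form potential on the 450-dimensional algebra spanned
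by $P_a$, $Q_\alpha$, $Z^{ab}$ and $Z^{a\alpha}$. This algebra is three-step
nilpotent, and no algebra with fewer steps can serve. We also prove that the
six-form does not exist on the D'Auria--Fr\'e algebras, nor on any member of
their one-parameter family in which the five-form charge fails to commute with
the supercharges.
\end{titlepage}

The Wess--Zumino term of a super $p$-brane in flat superspace changes by a total
derivative under supersymmetry, and this produces topological charges in the
algebra of supercharges \cite{agit}. One can try to enlarge the supertranslation
algebra until the Wess--Zumino term becomes a polynomial in left-invariant
one-forms, so that its supersymmetry is manifest. Siegel \cite{siegel} did this
for the superstring, using an algebra due to Green \cite{green}. Below, a form is
called exact only if it has a potential of this kind.

In eleven dimensions two forms are involved. Let $e^a$ and $\psi^\alpha$ be the
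one-forms dual to $P_a$ and $Q_\alpha$, and put
\begin{equation}
G=\pb\,\es^2\psi\ ,\qquad G_7=\pb\,\es^5\psi\ ,\qquad \es=e^a\g_a\ .
\end{equation}
They obey $dG=0$ and $dG_7=15\,G^2$. The problem is to find a superalgebra,
projecting onto the supertranslations, that carries left-invariant forms $C_3$
and $C_6$ with
\begin{equation}
dC_3=G\ ,\qquad dC_6=H_7\equiv G_7-15\,G\,C_3\ . \label{fda}
\end{equation}
These forms supply the Wess--Zumino terms of the supermembrane and the
superfivebrane. The same equations define the free differential algebra of
$D=11$ supergravity in its vacuum \cite{df}.

The first equation has several known solutions. D'Auria and Fr\'e \cite{df}
solved it on two algebras with extra generators $Z^{ab}$, $Z^{a_1\cdots a_5}$ and
$Z^\alpha$. Bandos et al.\ \cite{bandos} extended the solution to a one-parameter
family (see also \cite{gss}), and found that $Z^{a_1\cdots a_5}$ can be omitted at
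one value of the parameter. Bergshoeff and Sezgin introduced an algebra with
extra generators $Z^{ab}$ and $Z^{a\alpha}$ \cite{bs1}, and later obtained a
three-form by adding $Z^{\alpha\beta}$ to it \cite{bs2}.

The second equation was solved by Sezgin \cite{sezgin} on the M-algebra. With
$A=(a,\alpha)$, its generators are $Q_A$, $Z^A$, $Z^{AB}$ and $Z^{A_1\cdots A_5}$,
and they number $43+43+935+1{,}380{,}214$. (Lorentz generators are not counted
here or below.) We know of no other solution in the literature; the treatment of
the fivebrane in \cite{caip}, for example, refers back to this one. For the
D'Auria--Fr\'e algebras the six-form was left undetermined in \cite{adr}, and
Ravera \cite{ravera} has suggested that it may require further one-forms. In both
approaches the six-form has been associated with a five-form charge.

We shall show that no five-form charge is required. Our main result is an
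explicit solution of (\ref{fda}) on the original algebra of \cite{bs1}, which we
call $\fb$. It is the quotient of the M-algebra that retains only $P_a$,
$Q_\alpha$, $Z^{ab}$ and $Z^{a\alpha}$, and its dimension is $11+32+55+352=450$.
This is less than the dimension of $Z^{a_1\cdots a_5}$ alone. After verifying the
solution we shall prove several negative results, one of which settles the
question of \cite{adr} for all but one value of the parameter.

We begin with the algebra. Its nonvanishing brackets are
\begin{equation}
\{Q_\alpha,Q_\beta\}=\g^a_{\alpha\beta}P_a+\g_{ab\,\alpha\beta}Z^{ab}\ ,\quad
[P_a,Q_\alpha]=-\g_{ab\,\alpha\beta}Z^{b\beta}\ ,\quad
[Q_\alpha,Z^{ab}]=\g^{[a}_{\alpha\beta}Z^{b]\beta}\ .
\end{equation}
Let $B_{ab}$ and the vector-spinor $\eta_a$ be the one-forms dual to the two new
charges. After constant rescalings, the Maurer--Cartan equations read\footnote{We
omit wedge signs, let $d$ act from the left, and take the parity of a form to be
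its degree plus its Grassmann parity. Thus $\psi$ and $\eta_a$ commute with
everything, while $e^a$ and $B_{ab}$ anticommute. The metric is mostly plus, and
$\{\g_a,\g_b\}=2g_{ab}$. For commuting spinors, $\bar\chi\g_{a_1\cdots a_p}\lambda$
is symmetric for $p=1,2,5,6$ and antisymmetric for $p=0,3,4,7$.
Antisymmetrizations have unit strength, and
$\slashed X=\frac1{p!}X_{a_1\cdots a_p}\g^{a_1\cdots a_p}$.}
\begin{equation}
d\psi=0\ ,\qquad de^a=K^a\ ,\qquad dB_{ab}=\om_{ab}\ ,\qquad
d\eta_a=(e^b\g_{ab}+B_{ab}\g^b)\,\psi\ , \label{mc}
\end{equation}
where $K_a=\pb\g_a\psi$ and $\om_{ab}=\pb\g_{ab}\psi$. We also write
$\Sigma_{abijk}=\pb\g_{abijk}\psi$.

Vectors and two-index tensors will be multiplied as matrices, with the order of
the factors kept. For instance, $eBK=e^aB_{ab}K^b$ and $(ee)_{ab}=e_ae_b$. A dot
denotes full contraction, as in $\om\cdot B=\om_{ab}B^{ab}$. Note that $eB=Be$ and
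that $B^2$ is antisymmetric. We put
\begin{equation}
h=\om e\ ,\qquad \ka=K\cdot e\ ,\qquad T=eBe\ ,\qquad \eta=\tfrac12\g^a\eta_a\ ,
\end{equation}
so that $G=e\cdot h=-h\cdot e$ and $d\eta=(5\es+\Bs)\psi$.

The only Fierz identity we need is the supermembrane identity $\om K=0$
\cite{df,bst}. It gives $dh=dG=0$. Its derivative with respect to $\psi$ is
\begin{equation}
K^b\,\pb\g_{ab}+\om_{ab}\,\pb\g^b=0\ , \label{id1}
\end{equation}
which is the integrability condition for (\ref{mc}). Multiplying (\ref{id1}) on the
right by $\g^a$, $e^a$, $\g_c\psi$ and $\g_{ijk}\psi$, and antisymmetrizing in the
last case, we obtain
\begin{align}
\pb\,\slashed\om&=-5\,\pb\Ks\ ,&
\pb\,\hs&=\pb(\ka-\Ks\es)=-\tfrac12\,\pb\,d(\es^2)\ ,\nonumber\\
(\om^2)_{ab}&=K^2g_{ab}-K_aK_b\ ,&
\Sigma_{abijk}K^k&=3\,\om_{[ab}\,\om_{ij]}\ . \label{id2}
\end{align}
The last of these gives $dG_7=15\,G^2$. Two Clifford identities will be used
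repeatedly:
\begin{equation}
\Ks\es^k=\tfrac1{k+1}\,d(\es^{k+1})+k\,\ka\,\es^{k-1}\ ,\qquad
\es^k\g_a=(-1)^k\g_a\es^k+2k\,\es^{k-1}e_a\ . \label{cl}
\end{equation}

The potentials are built from the bilinears
\begin{align}
m_a&=\pb\eta_a\ ,& M_{ab}&=\pb\g_a\eta_b\ ,& L_{ab|c}&=\pb\g_{ab}\eta_c\ ,&
t_{a|bc}&=\bar\eta_b\g_a\eta_c\ ,\nonumber\\
\nu&=\pb\eta\ ,& n_a&=\pb\g_a\eta\ ,& N_{ab}&=\pb\g_{ab}\eta\ ,&
R_{ab}&=\bar\eta_a\g_{cb}\eta^c\ ,
\end{align}
together with $A=M-M^T$, $p_a=L_{ab|}{}^b$, $t_a=t_{a|b}{}^b$ and
$\pi_a=\pb\es^2\eta_a$. They satisfy $m+p=2n$, ${\rm tr}\,M=2\nu$ and
$\pb\g_{abc}\eta^c=(2N-A)_{ab}$. From (\ref{mc}) we find
\begin{align}
&dm=h+BK\ ,\qquad dn=5h+BK\ ,\qquad d(Be)=h-BK\ ,\qquad
d\nu=5\ka+\tfrac12\,\om\cdot B\ ,\nonumber\\
&dA=d(ee-B^2)\ ,\qquad dN=d(5\,ee-B^2)\ ,\qquad dT=2\,eBK-G\ ,\nonumber\\
&dL_{ab|c}=g_{bc}h_a-g_{ac}h_b+d(B_{bc}e_a-B_{ac}e_b)\ . \label{basic}
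\end{align}
It is therefore convenient to define
\begin{align}
&v=m+Be\ ,\qquad u=n+Be\ ,\qquad w=p+Be\ ,\qquad
\hat L_{ab|c}=L_{ab|c}-B_{bc}e_a+B_{ac}e_b\ ,\nonumber\\
&F=A+B^2-ee\ ,\qquad f=A-N+4\,ee\ .
\end{align}
Then $v+w=2u$, and
\begin{equation}
dv=2h\ ,\quad du=6h\ ,\quad dw=10h\ ,\quad
d\hat L_{ab|c}=g_{bc}h_a-g_{ac}h_b\ ,\quad dF=df=0\ . \label{hat}
\end{equation}

We can now state the main result. {\it On the algebra $\fb$, the equations
(\ref{fda}) are solved by the Lorentz invariant forms}
\begin{align}
C_3&=-\tfrac1{550}\Big[\big(13N-\tfrac{23}2A+B^2\big)\cdot B
+130\,e\cdot n-23\,e\cdot p+107\,T\Big]\ , \label{c3}\\
C_6&=\tfrac3{110}\,(U_1+U_2+U_3+U_4+U_5+U_6)\ , \label{c6}
\end{align}
{\it where}
\begin{align}
U_1&=\big(v^a\hat L_{ab|c}+\pb\es^2\g_b\eta_c\big)\big(4f-\tfrac13F\big)^{bc}\ ,\nonumber\\
U_2&=\tfrac12\,v^a\hat L_{bc|a}F^{bc}-\pi\cdot w\ ,\nonumber\\
U_3&=\tfrac12(\ka\,e-hB)\cdot t-h^a\,t_{b|ca}B^{bc}-e^bh^aR_{ab}\ ,\nonumber\\
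U_4&=-2\,vfu+2\,\pb\es^2(\slashed u-\nu)\eta-2\,(e\cdot u)\,T\ ,\nonumber\\
U_5&=\tfrac13\,\pb\g_{abcij}\eta\;e^ae^be^cB^{ij}-\tfrac13\,\pb\es^3\g_a\eta_b\,B^{ab}\ ,\nonumber\\
U_6&=7\,\pb\es^3\eta_a\,e^a+\tfrac83\,\pb\es^4\eta\ . \label{us}
\end{align}
The coefficients were found order by order in $e^a$, with the cohomology of the
supertranslation algebra \cite{msx} as a guide. The proof that follows is a direct
calculation and does not use that cohomology.

Consider $C_3$ first. By (\ref{id1}) and (\ref{id2}) we have
$A\cdot\om=-2\,p\cdot K$ and $N\cdot\om=-10\,n\cdot K$. With (\ref{basic}) this gives
\begin{align}
d(N\cdot B)&=-10\,n\cdot K-10\,eBK+2\,{\rm tr}(\om B^2)\ ,&
d(e\cdot n)&=n\cdot K-eBK-5G\ ,\nonumber\\
d(A\cdot B)&=-2\,p\cdot K-2\,eBK+2\,{\rm tr}(\om B^2)\ ,&
d(e\cdot p)&=p\cdot K-eBK-9G\ ,\nonumber\\
d(B^2\cdot B)&=-3\,{\rm tr}(\om B^2)\ ,& dT&=2\,eBK-G\ .
\end{align}
The differential of the square bracket in (\ref{c3}) is thus
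$(-650+207-107)\,G=-550\,G$, and $dC_3=G$.

For $C_6$ we introduce $S_{ab}=\Sigma_{abijk}e^ie^je^k$ and the seven-forms
\begin{align}
&\tau_1=\pb\,d(\es^4)\,\eta\ ,\qquad \tau_2=\pb\,d(\es^3)\,\eta_a\,e^a\ ,\qquad
\tau_3=\pb\es^3\eta_aK^a\ ,\nonumber\\
&\tau_4=\pb\,d(\es^3)\,\g_a\eta_b\,B^{ab}\ ,\qquad
\tau_5=\pb\g_{abijk}\eta\;e^ae^bB^{ij}K^k\ ,\nonumber\\
&\sigma_1=S\cdot B^2\ ,\qquad \sigma_2=\Sigma_{abijk}\,e^ae^bB^{ij}(Be)^k\ ,\qquad
\sigma_3=\pb\g_{abcijk}\psi\;e^ae^be^ce^iB^{jk}\ ,\nonumber\\
&k_N=\ka\,eNe\ ,\qquad k_A=\ka\,eAe\ ,\qquad \Lambda=h^aL_{bc|a}(A+B^2)^{bc}\ .
\end{align}
Two groups of formulae are needed. The first follows by inserting (\ref{mc}),
multiplying out the $\g$-matrices, and keeping the ranks $1,2,5,6$. No Fierz
identity enters:
\begin{align}
\pb\es^2\g_{[b}\,d\eta_{c]}&=S_{bc}-GB_{bc}-2\,e_{[b}(hB)_{c]}-2\,h_{[b}(Be)_{c]}\ ,
\label{a1}\\
\pb\es^2d\eta_a&=-2\,Ge_a-2\ka\,(Be)_a\ ,\qquad \pb\es^2d\eta=-2\,hBe\ , \label{a2}\\
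2\,\pb\es^2\slashed u\,d\eta&=\Sigma_{abijk}\,e^ae^bB^{ij}u^k-10\,G\,e\cdot u-4\ka\,eBu
\nonumber\\
&\qquad+2\,T\,K\cdot u-4\,(e\cdot u)\,eBK\ , \label{a3}\\
\pb\es^3\g_a\,d\eta_b\,B^{ab}&=\sigma_3-\sigma_1+3\,GT+6\ka\,eB^2e\ , \label{a4}\\
\pb\g_{abcij}\,d\eta\;e^ae^be^cB^{ij}&=2\sigma_1-3\sigma_2-5\sigma_3\ , \label{a5}\\
\pb\es^3e^a\,d\eta_a&=G_7+3\,GT\ ,\qquad
\pb\es^4d\eta=5\,G_7+\tfrac12\sigma_3+6\,GT\ . \label{a6}
\end{align}
The second group consists of Fierz rearrangements:
\begin{align}
\pb\es^2\hs\eta&=4\,G\,e\cdot n-\tfrac14\tau_1-2k_N\ , \label{f1}\\
\Sigma_{abijk}\,e^ae^bB^{ij}n^k&=G\,N\cdot B+(\om\cdot B)\,eNe+4\,hBNe-\tau_5\ ,
\label{f2}\\
S\cdot A&=6\,h\cdot\pi-6\,G\,e\cdot p+\tau_1-2\tau_2+2\tau_3\ , \label{f3}\\
S\cdot N&=-18\,G\,e\cdot n+\tau_1-6k_N\ , \label{f4}\\
\pb\es^3\g_a\eta_b\,\om^{ab}&=-6\,h\cdot\pi-\tfrac12\tau_1+2\tau_2-\tau_3-6k_N+6k_A\ ,
\label{f5}\\
\pb\g_{abcij}\eta\;e^ae^be^c\om^{ij}&=-6\,G\,e\cdot n-\tau_1-18k_N\ , \label{f6}\\
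t_{b|ca}\,\om^{bc}-R_{ab}K^b&=-L_{bc|a}A^{bc}-2\,(pM)_a\ . \label{f7}
\end{align}
To obtain (\ref{f1}), move $\hs$ to the left with (\ref{cl}) and apply (\ref{id2}).
The next three come from the variation of the last identity in (\ref{id2}),
\begin{equation}
\Sigma_{abijk}\,\pb\g^k\chi=6\,\om_{[ab}\,\pb\g_{ij]}\chi-\pb\g_{abijk}\chi\,K^k\ .
\end{equation}
For (\ref{f2}) take $\chi=\eta$ and contract with $e^ae^bB^{ij}$. For (\ref{f3}) and
(\ref{f4}) take $\chi=\eta^a$ and $\chi=\g^a\eta$, contract with $e^be^ie^j$, and in
the second case use (\ref{f1}). Next, (\ref{id1}) and (\ref{cl}) imply
\begin{equation}
\om^{ab}\,\pb\es^3\g_a=-6\,\pb\es^2h^b+\pb\,(\Ks\g^b-K^b)\,\es^3\ .
\end{equation}
Applied to $\eta_b$ this gives (\ref{f5}). Applied to $\g_b\eta$ it gives
$\pb\es^3\slashed\om\eta=-12\,G\,e\cdot n+\frac14\tau_1-3k_N$. Since
$\pb\slashed\om\es^3\eta=-\frac54\tau_1-15k_N$ and
$\g_{abcij}e^ae^be^c\om^{ij}=\{\slashed\om,\es^3\}+6\,G\es$, equation (\ref{f6})
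follows. Finally, (\ref{f7}) is the second variation of $\om_{cb}K^b=0$ in the
directions $\eta_a$ and $\eta^c$.

We now differentiate the six terms in turn. For $U_1$ we use
\begin{equation}
h^a\hat L_{a[b|c]}=\pb\hs\g_{[b}\eta_{c]}-h_{[b}m_{c]}-GB_{bc}+e_{[b}(hB)_{c]}\ .
\end{equation}
Together with (\ref{id2}), (\ref{hat}) and (\ref{a1}), this yields
\begin{equation}
d\big(v^a\hat L_{a[b|c]}+\pb\es^2\g_{[b}\eta_{c]}\big)=S_{bc}-3\,GB_{bc}-3\,h_{[b}v_{c]}\ .
\end{equation}
We contract with the closed form
$4f-\frac13F=\frac{11}3A-4N-\frac13B^2+\frac{49}3\,ee$ and use (\ref{f3}) and
(\ref{f4}):
\begin{align}
dU_1={}&hFv-12\,hfv+22\,h\cdot\pi-\tfrac13\tau_1-\tfrac{22}3(\tau_2-\tau_3)+24k_N
-\tfrac13\sigma_1+\tfrac{49}3G_7\nonumber\\
&+G\big[(12N-11A+B^2)\cdot B+72\,e\cdot n-22\,e\cdot p+49\,T\big]\ . \label{d1}
\end{align}

For $U_2$, equations (\ref{id2}) and (\ref{a2}) give $d\pi=-2(hM+Ge+\ka\,Be)$. Hence
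\begin{equation}
dU_2=\Lambda-11\,h\cdot\pi+hFv-2\,hBFe+2\,hMw+2\ka\,eBw+2\,G\,e\cdot w\ . \label{d2}
\end{equation}

For $U_3$, note that $\ka\,e-hB$ is closed, by the formula for $\om^2$ in
(\ref{id2}). From (\ref{mc}),
\begin{equation}
\bar\eta_b\g_a\,d\eta_c=L_{ai|b}B_c{}^i+m_bB_{ac}-\pb\g_{aci}\eta_b\,e^i
+g_{ac}(eM)_b-e_aM_{cb}\ ,
\end{equation}
and $dR_{ab}$ is expanded in the same way. With
$\rho=e^ih^aB^{bc}\,\pb\g_{bci}\eta_a$, the three terms of $U_3$ have the
differentials
\begin{align}
D_1={}&(\ka\,e-hB)^a\Big[L_{ai|b}B^{bi}+\big(Bm+(2N-A+M^T-2\nu)\,e\big)_a\Big]\ ,\nonumber\\
D_2={}&(hB)^aL_{ai|b}B^{bi}-hB^2m-h^aL_{bc|a}(B^2)^{bc}+h^a\,t_{b|ca}\,\om^{bc}\nonumber\\
&-\pb\hs\es\g_b\eta_c\,B^{bc}-\tfrac12\,G\,A\cdot B+\rho-eBMh\ ,\nonumber\\
D_3={}&-h^aR_{ab}K^b-\rho-eBMh-hB(2N-A-M^T+2\nu)\,e-9\,h\cdot\pi\nonumber\\
&-\pb\,(\hs\es+G)(2\es\eta-e^c\eta_c)\ .
\end{align}
We add them, use (\ref{f7}), and remove $\pb\hs$ by means of (\ref{id2}) and (\ref{cl}):
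\begin{align}
dU_3={}&-\Lambda-9\,h\cdot\pi-2\,hB^2m-2\,wMh-2\,hB(2N-A)e+2\ka\,eBm\nonumber\\
&+\tfrac12\tau_1-\tfrac13\tau_2+\tfrac13\tau_4+6k_N-2k_A
-G\big[\tfrac12A\cdot B+e\cdot p\big]\ . \label{d3}
\end{align}

For $U_4$ we have, using (\ref{a2}) in the third line,
\begin{align}
d(-2\,vfu)&=12\,hfv-4\,hfu\ ,\nonumber\\
d(2\,\pb\es^2\slashed u\eta)&=-4\,hNu-4\nu\,h\cdot u+12\,\pb\es^2\hs\eta
+2\,\pb\es^2\slashed u\,d\eta\ ,\nonumber\\
d(-2\nu\,\pb\es^2\eta)&=-(10\ka+\om\cdot B)\,eNe+4\nu\,h\cdot u\ ,\nonumber\\
d\big({-2}\,(e\cdot u)\,T\big)&=-2\,T\,K\cdot u+12\,GT+2\,(e\cdot u)(2\,eBK-G)\ .
\end{align}
Inserting (\ref{a3}), (\ref{f1}) and (\ref{f2}) gives
\begin{align}
dU_4={}&12\,hfv-4\,hAu+4\,hBNe-4\ka\,eBu-3\tau_1-\tau_5-34k_N+\sigma_2\nonumber\\
&+G\big[N\cdot B+52\,e\cdot n+16\,T\big]\ . \label{d4}
\end{align}

The differential of $U_5$ follows from (\ref{a4}), (\ref{a5}), (\ref{f5}) and
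(\ref{f6}), and that of $U_6$ from (\ref{a6}):
\begin{align}
dU_5={}&-2\,h\cdot\pi+2\ka\,eB^2e+\tfrac16\tau_1+\tfrac23\tau_2-\tfrac13\tau_3
-\tfrac13\tau_4+\tau_5+4k_N+2k_A\nonumber\\
&+\tfrac13\sigma_1-\sigma_2-\tfrac43\sigma_3+G\big[2\,e\cdot n+T\big]\ , \label{d5}\\
dU_6={}&\tfrac83\tau_1+7(\tau_2-\tau_3)+\tfrac43\sigma_3+\tfrac{61}3G_7+37\,GT\ .
\label{d6}
\end{align}

It remains to add (\ref{d1}), (\ref{d2}), (\ref{d3}) and (\ref{d4})--(\ref{d6}). The
coefficients of $\Lambda$, $hfv$, $h\cdot\pi$, $k_N$, $k_A$ and of every $\tau_i$ and
$\sigma_i$ sum to zero. The remaining terms with a factor $\ka$ give
$2\ka\,eB(v+w-2u)=0$. The remaining terms with an explicit factor $h$ give
\begin{equation}
2\,hA(v+w-2u)+2\,hB^2(v-m-Be)-2\,(h\cdot e)(e\cdot v)=2\,G\,e\cdot v\ .
\end{equation}
Only multiples of $G_7$ and $G$ are left. Since $e\cdot(v+w)=2\,e\cdot n+2\,T$, their
sum is
\begin{align}
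\sum_i dU_i&=\tfrac{110}3\,G_7+G\Big[\big(13N-\tfrac{23}2A+B^2\big)\cdot B
+130\,e\cdot n-23\,e\cdot p+107\,T\Big]\nonumber\\
&=\tfrac{110}3\,\big(G_7-15\,G\,C_3\big)\ .
\end{align}
This proves $dC_6=H_7$.

The following remarks relate the result to earlier work and set limits on how far
it can be reduced.

(i) The exactness of $H_7$ does not depend on the choice of three-form. If
(\ref{fda}) holds and $dC_3'=G$, then
\begin{equation}
d\,(C_6-15\,C_3C_3')=G_7-15\,G\,C_3'\ . \label{change}
\end{equation}
Up to normalization, the seven-form of \cite{sezgin} is the right hand side of
(\ref{change}) with the three-form of \cite{bs2}. It is therefore exact already on
the supermembrane algebra of \cite{bs2}. In that paper $Z^{\alpha\beta}$ was found to
be necessary for the three-form, but the ansatz was linear in the new one-forms.
That some $C_3$ exists on $\fb$ follows from \cite{bandos}, as noted in (iv). The
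new ingredient here is $C_6$.

(ii) Give $Q$ weight one, $P$ and $Z^{ab}$ weight two, and $Z^{a\alpha}$ weight
three. The brackets respect the weights, so $\fb$ is three-step nilpotent. In the
M-algebra the weights run up to seven. {\it No two-step nilpotent algebra carries
a solution of (\ref{fda}).} Indeed, lifting the supercharges to such an algebra
defines a homomorphism into it from the free two-step algebra, whose bosonic
generators are the 528 independent anticommutators $\{Q,Q\}$. Thus $G$ would be
exact on the free algebra. A three-form of weight six there is an antisymmetric
trilinear form $c$ in the bosonic generators, and $dc$ is obtained by inserting
$\psi\psi$ in one argument. So $dc=G$ would make $c(X,Y,Z)$ a nonzero multiple of
$B_{ab}(X)\,e^a(Y)\,e^b(Z)$, which is not totally antisymmetric. This is the
obstruction that led to the extra spinor of \cite{df}.

(iii) The family of \cite{df,bandos} has one-forms $\psi$, $e$, $B$ as above, a
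five-index one-form $B_5$ and a spinor $\zeta$, with
\begin{equation}
dB_5=\Sigma\ ,\qquad d\zeta=(x\,\es+y\,\Bs+z\,\Bs_5)\,\psi\ ,\qquad x=5y+6z\ .
\label{dfa}
\end{equation}
In terms of the parameter $s$ of \cite{bandos}, $z$ vanishes only at $s=-6$, while
the two algebras of \cite{df} have $s=\frac32$ and $s=-1$. {\it If $z\neq0$, the
equations (\ref{fda}) have no solution on (\ref{dfa}).}

To prove this, we complexify and restrict a supposed solution to a subalgebra.
Choose an orthonormal basis labelled $1,\ldots,11$, and let $i,j=1,\ldots,4$ and
$r,r'=9,10,11$. Let $W$ be the eight-dimensional space of spinors with
$\g_{1234}=1$ and $\g_{5678}=-1$. The group
$\Gamma={\rm Spin}(4)\times{\rm Spin}(4)\times{\rm Spin}(3)$ acts on $W$ through
three of its $SU(2)$ factors, as $(2,2,2)$, and
\begin{equation}
S^2W=(3,3,3)\oplus(3,1,1)\oplus(1,3,1)\oplus(1,1,3)\ . \label{sw}
\end{equation}
A bilinear in $\psi\in W$ vanishes unless its $\g$-matrix commutes with both
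$\g_{1234}$ and $\g_{5678}$. In particular $K^1=\cdots=K^8=0$ and $\om_{ir}=0$.

Let $\fh$ be the subalgebra spanned by the supercharges in $W$, their
anticommutators, which form a copy of (\ref{sw}), and the generators dual to
$\zeta$. Let $b_i$ be the bosonic generator on which
\begin{equation}
\es=\g_i\ ,\qquad B=0\ ,\qquad \Bs_5=(x/z)\,\g_i\g_{5678}\ .
\end{equation}
On $b_i$ the matrix in (\ref{dfa}) is $x\g_i(1+\g_{5678})$, which annihilates $W$.
Hence the $b_i$ commute with $\fh$ and with each other. On the direct sum
$\fh\oplus\langle b_i\rangle$, the $e^i$ are the closed one-forms dual to the $b_i$,
and $G=\om_{ij}e^ie^j+\om_{rr'}e^re^{r'}$. By (\ref{change}) we may replace the
three-form there by $B_{ij}e^ie^j+C_3|_\fh$. The coefficient of $e^1e^2e^3e^4$ in
$H_7$ is then $120\,\Omega$, where
\begin{equation}
\Omega=K_re^r-3\,\om_{[12}B_{34]}\ .
\end{equation}
If $H_7$ is exact, $\Omega$ must be exact on $\fh$.

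A potential for $\Omega$ can be taken $\Gamma$-invariant and of weight four, with
$\zeta$ having weight three. It has no term bilinear in the bosonic one-forms,
because the summands in (\ref{sw}) are inequivalent and carry only symmetric
invariant bilinear forms. Since $W$ occurs once in the full spinor space, the
potential must be a multiple of $\pb\zeta$. Now take the bosonic argument in
$(3,3,3)$. There $e=B=0$, so $\Omega=0$. On the other hand $\Bs_5$ acts on $W$ by
tensor products of three Pauli matrices, so
$d(\pb\zeta)=z\,\pb\Bs_5\psi\neq0$. The multiple is therefore zero, and $\Omega$
would have to vanish identically. But on $(1,1,3)$ we have $B_{ij}=0$ and
$\Omega=K_re^r\neq0$. This contradiction proves the claim.

(iv) The one-forms $\psi$, $e$, $B$ and $\eta=\frac12\g^a\eta_a$ close among
themselves. They define a 130-dimensional quotient of $\fb$, which is (\ref{dfa}) at
$z=0$ with $B_5$ omitted. This is the minimal algebra of \cite{bandos}, on which
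$C_3$ exists. {\it It carries no $C_6$, so the $\g$-traceless part of $Z^{a\alpha}$
cannot be dropped from $\fb$.} To see this, let $\lambda$ be a complex spinor
annihilated by $\g_{2k-1}+i\g_{2k}$ for $k=1,\ldots,5$, and orient the last basis
vector so that $\g_{11}\lambda=\lambda$. For this pure spinor $K=\om=0$, while
$\Sigma$ is a nonzero five-form in the first ten directions. For $a\le10$, take the
bosonic generators on which $\es=\g_a$ and $\Bs=-5\g_a\g_{11}$. They satisfy
$(5\es+\Bs)\lambda=0$, so together with the supercharge along $\lambda$ they span an
abelian subalgebra. Every exact form vanishes on it, whereas $G=0$ and
$H_7=G_7\neq0$.

(v) It was asked in \cite{sezgin} whether the M-algebra has a $10+2$ dimensional
form. The quotient $\fb$ does have this symmetry. For any constant vector
$\epsilon$, the equations (\ref{mc}) are preserved by
\begin{equation}
\delta\psi=\tfrac12\slashed\epsilon\psi\ ,\quad \delta e=B\epsilon\ ,\quad
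\delta B_{ab}=2\,e_{[a}\epsilon_{b]}\ ,\quad
\delta\eta_a=-\tfrac12\slashed\epsilon\,\eta_a-\g_a\,\epsilon^b\eta_b\ ,
\end{equation}
as one sees by anticommuting $\slashed\epsilon$ to the left. The supercharges
generate $\fb$, and on them these transformations and the Lorentz transformations
act by $\g_a$ and $\g_{ab}$, which span $so(10,2)$. The forms $G$ and $H_7$
themselves are only Lorentz invariant.

We return finally to the superfivebrane. If $A_2$ is its worldvolume two-form, the
forms (\ref{c3}) and (\ref{c6}) give the Wess--Zumino term
\begin{equation}
I_{WZ}=\int\big(C_6+15\,C_3\,dA_2\big)\ ,
\end{equation}
with pull-backs understood. It has the structure proposed in \cite{sezgin}, and it
is manifestly invariant under the supergroup of $\fb$, with $A_2$ inert. The
differential of the integrand is $G_7-15\,G\,{\cal H}$, where ${\cal H}=C_3-dA_2$.
This is the usual fivebrane cocycle \cite{caip}. The target space has 66 bosonic
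and 384 fermionic coordinates. Our result concerns the existence of invariant
potentials, and does not remove the five-form term from the Noether charge algebra
of the ordinary fivebrane action \cite{st}.

Some questions remain open. We have shown that three is the least number of steps,
and any Lorentz covariant algebra with a five-form charge has at least
$11+32+462=505$ generators. We have not shown that 450 is the least possible
dimension. In particular, we have not excluded the 418-dimensional quotient of
$\fb$ in which $Z^{a\alpha}$ is $\g$-traceless. The arguments in (iii) and (iv) also
leave out one algebra of the family (\ref{dfa}), namely $z=0$ with the five-form
charge retained as a central element. Lastly, everything above refers to flat
superspace, and we have not considered curved backgrounds.

\end{document}
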